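\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tZ}{\widetilde{Z}}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{\large\textbf{FANO VARIETIES WITH LEFSCHETZ DEFECT 2 FROM CONSTRUCTION B:\\ AN EXACT CRITERION, AND DIMENSIONS FIVE AND SIX}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
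Pastorino's Construction B, which extends the Casagrande--Druel construction, produces a variety $X$ by blowing up a $\PP^1$-bundle along a divisor in one of its sections. We give necessary and sufficient conditions on the base for $X$ to be Fano, in every dimension. We then classify the resulting Fano 5-folds and 6-folds with Lefschetz defect $2$ and large Picard number: if $n=\dim X\le 6$ and $\rho_X>4n/3$, then $X$ is the product of $\Bl_2\PP^2$ with another Fano variety. This gives the sharp bounds $\rho_X\le 7$ for $n=5$ and $\rho_X\le 12$ for $n=6$. Neither the threshold $4n/3$ nor the range $n\le 6$ can be improved.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a closed subset $B$ of a smooth complex Fano variety $X$, let $N_1(B,X)\subseteq N_1(X)$ be the span of the classes of curves in $B$. The \emph{Lefschetz defect} $\delta_X$ is the largest codimension of $N_1(B,X)$ as $B$ ranges over prime divisors \cite{Cas12}. When $\delta_X\ge4$, a del Pezzo surface splits off $X$ \cite{Cas12}, and the case $\delta_X=3$ is described in \cite{CRS22}. When $\delta_X=2$, the variety $X$ acquires, after some flips, a conic bundle of relative Picard number two \cite{Cas14,Cas26}.

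Pastorino \cite{Pas25} studied the following source of such conic bundles. Take a smooth projective variety $Z$ of dimension $n-1\ge2$, a smooth prime divisor $A\subset Z$, and an exact sequence
\begin{equation}\label{seq}
0\to\cO_Z\longrightarrow\cE\longrightarrow\cO_Z(D)\to0 .
\end{equation}
It defines a section $S_Y$ of $\pi\colon Y=\PP(\cE)\to Z$. The blow-up of $Y$ along $A_Y=S_Y\cap\pi^{-1}(A)$ is denoted by $X=\mathscr C_B(Z;A,S_Y)$, and is said to arise from \emph{Construction B}. The case where \eqref{seq} splits is \emph{Construction A}, due to Casagrande and Druel \cite{CD15}. We strengthen one of the two main theorems of \cite{Pas25}, and carry the top case of the other to higher dimension.

The first question is when $X$ is Fano. If it is, then so is $Z$. With the notation of the next statement, \cite[Theorem 1.3]{Pas25} shows that (I) and (II) are sufficient and that (I) and (III) are necessary. Neither implication can be reversed, and closing the gap is left open in \cite[\S4.1]{Pas25}.

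\begin{theorem}\label{Criterion}
Let $Z$ be a smooth Fano variety and $X=\mathscr C_B(Z;A,S_Y)$. Consider the conditions:
\begin{itemize}
\item[(I)] $-K_Z+D-A$ is ample.
\item[(II)] $\cE\otimes\cO_Z(-K_Z-D)$ is ample.
\item[(III)] $\cE\otimes\cO_Z(-K_Z-D)$ is ample on $A$.
\item[(IV)] $\Sym^2\cE\otimes\cO_Z(-K_Z-D-A)$ is ample.
\item[(V)] There are a smooth $\PP^1$-fibration $q\colon Z\to T$, with fiber $f$, and a line bundle quotient of $\cE$ in which the section $\cO_Z\to\cE$ vanishes along a divisor $Q$ disjoint from $A$. Moreover $a:=Q\cdot f\ge1$, $D\cdot f=2a+1$, and $a=1$ or $A\cdot f\le2$.
\end{itemize}
Then $X$ is Fano if and only if (I), (III) and at least one of (II), (IV), (V) hold.
\end{theorem}

None of the three alternatives can be omitted (Remark \ref{Needed}). The proof also shows that a Fano variety can come from a non-split sequence only if $Z$ has a smooth $\PP^1$-fibration.

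The second main theorem of \cite{Pas25} lists the Fano 4-folds with $\delta=2$ and $\rho\ge4$ arising from Construction A; the case $\rho=3$ is in \cite{Sec23}. The largest Picard number in the list is $6$, in agreement with \cite[Theorem 6.1]{CS24}, and it occurs only for $\Bl_2\PP^2\times\Bl_2\PP^2$. That argument relies on the classification of the possible bases, which are Fano 3-folds. Fano 4-folds and 5-folds are not classified, but we can still determine the top of the list in the next two dimensions.

\begin{theorem}\label{Main}
Let $X$ be a smooth Fano variety of dimension $n\in\{4,5,6\}$, with $\delta_X=2$, arising from Construction B. If $\rho_X>4n/3$, then $X\simeq\Bl_2\PP^2\times T$ for a smooth Fano variety $T$.
\end{theorem}

\begin{corollary}\label{Bounds}
Consider the smooth Fano $n$-folds with $\delta=2$ arising from Construction B.
\begin{itemize}
\item For $n=5$ they have $\rho\le7$. Those with $\rho=7$ are exactly the products $\Bl_2\PP^2\times T$, with $T$ in one of the 13 families of Fano 3-folds of Picard number $4$.
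\item For $n=6$ they have $\rho\le12$, and this value is attained. Those with $\rho\ge9$ are exactly the products $\Bl_2\PP^2\times T$, with $T$ a Fano 4-fold such that $\rho_T\ge6$ and $\delta_T\le2$.
\end{itemize}
All these products arise from Construction A.
\end{corollary}

Even for Construction A, the conclusion of Theorem \ref{Main} fails when $\rho_X=\lfloor4n/3\rfloor$, and the theorem is false for every $n\ge7$ (Remark \ref{Sharp}). We do not list the 5-folds and 6-folds below the threshold. Nor do we treat Fano varieties with $\delta=2$ that do not arise from Construction B, such as those whose conic bundle appears only after flips.

As in \cite[\S8]{Pas25}, the starting point is that an extremal ray of $Z$ which is positive on $A$ has length at least $2$. For $n=6$ one ray is not enough, and we follow a whole minimal model program on $Z$. Its steps are controlled by the results of Andreatta and Wi\'sniewski on adjoint contractions. We also use an idea of Casagrande \cite{Cas09,Cas13}: curves meeting the locus created by the earlier steps have large anticanonical degree.

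\paragraph{Structure of the paper.} Section 2 proves Theorem \ref{Criterion}. Section 3 collects the results on contractions that we need. Section 4 treats bases with a contraction of fiber type, which settles $n\le5$. Section 5 treats $n=6$, and ends with Corollary \ref{Bounds} and the examples showing sharpness.

\paragraph{Notation and conventions.} Varieties are complex, and $\PP(\cE)$ parametrizes quotients. The \emph{degree} of a curve is its anticanonical degree in the ambient variety. The \emph{length} of a $K$-negative extremal ray is the least degree of a rational curve in it. We write $\rho(B,V)=\dim N_1(B,V)$. A rank two bundle has \emph{type} $(a,b)$ on a rational curve if it pulls back to $\cO(a)\oplus\cO(b)$ on the normalization, with $a\le b$. An \emph{exceptional $\PP^1$-bundle} is a smooth prime divisor $E$ with a $\PP^1$-bundle structure whose fibers $e$ satisfy $E\cdot e=-1$. Finally, $\Bl_2\PP^2$ is the del Pezzo surface of degree $7$.

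\section{Construction B}
\subsection{Setting}
Let $Z$ be Fano and $X=\mathscr C_B(Z;A,S_Y)$. Let $\sigma\colon X\to Y$ be the blow-up, $E$ its exceptional divisor, and $\phi=\pi\circ\sigma$. Let $S$ and $\hat E$ be the transforms of $S_Y$ and $\pi^{-1}(A)$. Blowing down $\hat E$ instead of $E$ gives another $\PP^1$-bundle $\hat Y\to Z$. If $X$ is Fano, then $\delta_X\ge\max\{2,\delta_Z\}$ \cite[Lemma 3.4]{Pas25}.

Put $M=-K_Z-D$, so that $-K_Y\sim2S_Y+\pi^*M$. Condition (II) says that $S_Y+\pi^*M$ is ample, and (IV) says that $-K_Y-\pi^*A$ is ample. Conditions (I) and (III) say that $-K_X$ is ample on $S$ and on $\hat E$ respectively; see the proof of \cite[Theorem 3.2]{Pas25}.

Part (iii) of the next lemma extends \cite[Remark 2.5]{Pas25} to Construction B.

\begin{lemma}\label{Curves}
Suppose that $X$ is Fano. Let $C\subset Z$ be a rational curve of degree $d$ on which $\cE$ has type $(a,b)$.
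\begin{itemize}
\item[(i)] If $D\cdot C>0$, then $b-a<d$.
\item[(ii)] If $C\subset A$, then $b<d$.
\item[(iii)] If $d=1$, then $A\cdot C\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
A minimal section $\Gamma$ over $C$ has degree $d+a-b$ in $Y$. If $D\cdot C>0$, the section given by $S_Y$ has positive self-intersection, so $\Gamma\not\subset S_Y$. The degree of $\Gamma$ is then at least that of its transform in $X$, which gives (i). Part (ii) follows from (III), because the smaller summand of $\cE\otimes\cO(M)$ has degree $d-b$.

Suppose $d=1$ and $A\cdot C>0$. Then $D\cdot C>0$ by (I), so $a=b\ge1$ by (i), and $C\not\subset A$ by (ii). The minimal section through a point of $A_Y$ has degree $1$ in $Y$. Its transform in $X$ has degree at most $0$, a contradiction.
\end{proof}

\begin{lemma}\label{Ruled}
Let $q\colon V\to T$ be a smooth $\PP^1$-fibration of smooth projective varieties, and $\eta=-\frac12K_{V/T}$.
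\begin{itemize}
\item[(i)] Let $g\colon V\to V'$ be a finite morphism over $T$ onto another smooth $\PP^1$-fibration. A divisor on $V\times_TV'$ is ample if it is positive on both rulings and ample on the graph of $g$.
\item[(ii)] Let $A\subset V$ be a smooth prime divisor, finite of degree $k$ over $T$. Over a general complete intersection curve of $T$, the ramification of $A$ has degree $2(k-1)\,\eta\cdot A$. If $T$ is simply connected and $k\ge2$, this number is not zero.
\end{itemize}
\end{lemma}
\begin{proof}
Pull everything back to a smooth curve mapping to $T$, and let $F$ be a fiber. Then $\eta^2=0$ and $\eta\cdot F=1$. The analogous class $\eta'$ on $V'$ therefore satisfies $g^*\eta'\equiv a\eta$, where $a=\deg g$.

Suppose that $x\eta+y\eta'+zF$, with $x,y>0$, is nef on the graph, and put $w=z/(x+ay)$. Then $\eta+wF$ is nef, hence so is $\eta'+awF$. Thus the given class $x(\eta+wF)+y(\eta'+awF)$ is nef. As the hypotheses of (i) are open, this proves (i).

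The formula in (ii) computes $(K_{V/T}+A)\cdot A$. If this number vanishes, $A\to T$ is \'etale by purity.
\end{proof}

\subsection{Conditions for being Fano}

\begin{proposition}\label{Fibration}
Suppose that $X$ is Fano and $M$ is not ample. Then $Z$ has a smooth $\PP^1$-fibration $q\colon Z\to T$, with fiber $f$, such that one of the following holds.
\begin{itemize}
\item[(a)] $D\cdot f\ge2$.
\item[(b)] $A$ is finite over $T$, and is disjoint from an exceptional $\PP^1$-bundle $G$ on whose fibers $\cE$ has type $(c,c)$ with $c\ge1$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $R$ be an extremal ray with $M\cdot R\le0$, and $Z\to Z_R$ its contraction. On a rational curve in $R$ we have $a+b\ge d>b-a$ by Lemma \ref{Curves}(i), so $a>0$. Since $X$ is Fano, the cone of curves of $Y$ over $Z_R$ is spanned by finitely many rational curves, and $S_Y$ is positive on all of them. So $\cE$ is ample on the fibers of $Z\to Z_R$. An ample rank two bundle on a surface has $c_2>0$ \cite{BG71}, whereas $c_2(\cE)=0$. Hence the fibers have dimension at most $1$. By \cite{Wis91} (Theorem \ref{Wis} below), the contraction is a conic bundle or a smooth blow-up in codimension two.

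If $R$ has length $2$, it gives a smooth $\PP^1$-fibration satisfying (a). Otherwise, let $C$ be any rational curve of degree $1$ in $R$. By Lemma \ref{Curves}, $\cE$ has type $(c,c)$ on $C$ with $c\ge1$, and $C\cap A=\emptyset$. If $R$ gave a conic bundle, $A$ would be a union of smooth fibers. These would have type $(1,1)$ by Lemma \ref{Curves}(ii), giving $2c=D\cdot C=1$. So the locus of $R$ is a divisor $G$ as in (b), and it remains to find $q$.

Run a special Mori program for $-A$, as in \cite[Lemmas 2.7 and 2.8]{Cas12}. A birational step whose ray is not in the span of the curves in the transform of $A$ would give an exceptional $\PP^1$-bundle in $Z$ with $A\cdot e>0$. Lemma \ref{Curves}(iii) excludes this. So $G$ is trivial on every birational step, and stays disjoint from its locus and from $A$. Since $N_1(A,Z)\ne N_1(Z)$, the cited lemmas show that the program ends with a fibration inducing a conic bundle on an open subset of $Z$. Its general fiber $f$ has degree $2$, and $A\cdot f>0$, $G\cdot f>0$.

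By Lemma \ref{Curves}(iii), $f$ cannot degenerate to a sum of two curves of degree $1$. Hence every curve of $Z$ is numerically equivalent to $\gamma+\mu f$, with $\gamma$ an effective cycle in $A$ and $\mu\in\mathbb Q$ \cite[Lemma 5.1]{ACO04}. For a curve spanning a $G$-positive extremal ray we get $\mu>0$, so $f$ spans that ray. Its contraction $q$ is finite on $A$, because $A\cap G=\emptyset$. So $q$ has one-dimensional fibers, and it is smooth by Lemma \ref{Curves}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}: necessity]
Let $X$ be Fano. Then (I) and (III) hold. If $M$ is ample, $\cE\otimes\cO(M)$ is an extension of ample line bundles and (II) holds. Otherwise take $q$ from Proposition \ref{Fibration}, and put $k=A\cdot f$. The base $T$ is rationally connected, hence simply connected. If $D\cdot f\ge2$, Lemma \ref{Curves}(i) shows that $\cE$ has the same type $(a,a)$ or $(a,a+1)$ on all fibers, with $a\ge1$.

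\smallskip\noindent\emph{Case 1: type $(a,a)$ with $a\ge1$.}
Here $Y=Z\times_TZ'$ for a smooth $\PP^1$-fibration $Z'\to T$, and $S_Y$ is the graph of a finite morphism $g\colon Z\to Z'$ of degree $a$. If $a=1$, then $S_Y+\pi^*M$ has degree $1$ on both rulings and restricts to $-K_Z$ on $S_Y$. So (II) holds by Lemma \ref{Ruled}(i).

Let $a\ge2$. By Lemma \ref{Curves}(ii), $A$ is finite over $T$. The fibers of $Y\to Z'$ have degree $2$, so they meet $A_Y$ in length at most $1$. Thus $g$ embeds $A$ in $Z'$. Computing the ramification of $A$ over $T$ both in $Z$ and in $Z'$ gives
\[2(k-1)\,\eta\cdot A=2(k-1)\,a\,\eta\cdot A ,\]
so $k=1$ by Lemma \ref{Ruled}(ii). Now $-K_Y-\pi^*A$ is positive on both rulings and restricts to $-K_Z+D-A$ on $S_Y$. So (IV) holds.

\smallskip\noindent\emph{Case 2: type $(a,a+1)$ with $a\ge1$.}
The quotients $\cO(a)$ on the fibers glue to a line bundle quotient of $\cE$. The image of the section $\cO_Z\to\cE$ is non-zero on each fiber; let $Q$ be its zero divisor. We get
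\begin{equation}\label{seqQ}
0\to\cO_Z(D-Q)\longrightarrow\cE\longrightarrow\cO_Z(Q)\to0 .
\end{equation}
The corresponding section $G_Y$ of $\pi$ meets $S_Y$ exactly over $Q$. It is covered by curves of degree $1$, none of them contained in $S_Y$. So it misses $A_Y$, that is, $Q\cap A=\emptyset$.

In particular $A$ and $Q$ are finite over $T$. Put $u=A/k$ and $v=Q/a$, and write $u-v\equiv q^*\beta$. Then
\begin{equation}\label{classes}
-K_{Z/T}\equiv u+v,\qquad D\equiv(a+1)u+av .
\end{equation}
The first relation holds because, over any curve of $T$, both sides have square zero and degree $2$ on the fibers. For the second, the section $\cO_Z\to\cE$ trivializes $\cO(D-Q)$ on $Q$. So $D-Q-(a+1)u$ is numerically trivial both on $f$ and on $Q$.

To get (V), we assume $k\ge3$ and show that $a=1$. By Lemma \ref{Ruled}(ii), $\beta$ has non-zero degree on a general complete intersection curve. Pull back to a finite cover of this curve over which $A$ becomes a sum of sections. Let $A^\circ\equiv3u$ be the sum of three of them, and set $\cE'=\ker(\cE\to\cO_{A^\circ}(D))$. This is an extension of $\cO(D-A^\circ)$ by $\cO$, of degree $2a-2$ on the fibers.

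Suppose that on some fiber $\cE'$ has a line subbundle of degree at least $a$. Since $\cE'\cap\cO(a+1)=\cO(a-2)$ there, this subbundle maps isomorphically onto the quotient $\cO(a)$ in \eqref{seqQ}. It then defines a section of degree $3$ in $Y$ meeting $A_Y$ in length at least $3$, which is impossible. So $\cE'$ is balanced on every fiber, and $c_1(\cE')^2=4c_2(\cE')=0$. This reads
\[0=\bigl((a-2)u+av\bigr)^2=\bigl((a-2)^2-a^2\bigr)\deg\beta,\]
so $a=1$.

\smallskip\noindent\emph{Case 3: $D\cdot f\le1$.}
We are in case (b), and (I) gives $D\cdot f\ge k-1\ge0$. So \eqref{seq} splits on each fiber of $q$. If $D\cdot f=1$, the subbundles $\cO(1)$ glue to a splitting of \eqref{seq}. This is impossible, as $\cE$ is ample on the fibers of $G$. Hence $D\cdot f=0$, $A$ is a section of $q$, and \eqref{seq} is pulled back from $T$. Write $Y=Z\times_TY_T$.

Let $\beta=A|_A$, seen on $T$. Since $G\cap A=\emptyset$, we have $G\equiv(G\cdot f)(A-q^*\beta)$. Intersecting with a fiber $C$ of $G$ gives $G\cdot f=1$ and $q^*\beta\cdot C=1$. So $T\simeq G$ is a $\PP^1$-bundle over some $T_1$. As in Case 1, $Y_T=T\times_{T_1}T'$, and its given section is the graph of a finite morphism $T\to T'$.

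The $\PP^1$-bundle $Y\to Y_T$ has the disjoint sections $\pi^*A$ and $\pi^*G$. The divisor $-K_Y-\pi^*A$ has degree $1$ on its fibers, and restricts on these sections to $-K_{Y_T}$ and $-K_{Y_T}-\beta$. Both restrictions are positive on the two rulings of $Y_T$, and ample on the graph by (I). They are ample by Lemma \ref{Ruled}(i), so (IV) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}: sufficiency]
Assume (I) and (III). The case of (II) is \cite[Theorem 3.2]{Pas25}. In the other cases it is enough, by the base-point-free theorem, to show that $-K_X$ is big and positive on all curves. It is positive on the curves contracted by $\phi$. Under (IV), both properties follow from (III) and
\[-K_X\sim\hat E+\sigma^*(-K_Y-\pi^*A).\]

Assume (V). Then \eqref{seqQ} and \eqref{classes} hold, with the same proof. Let $I$ be the interval of those $x\in\mathbb R$ for which $-K_T+x\beta$ is ample. The ruled surface over any curve of $T$ contains two disjoint curves coming from $A$ and $Q$, and one of them has non-positive square. So $\NE(Z)$ is spanned by $f$ and the curves in $A\cup Q$ (compare \cite[\S2.2]{Cas26}). Therefore
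\[\langle x,y\rangle:=-q^*K_T+xu+yv\ \text{ is ample}\iff x+y>0\ \text{ and }\ x,-y\in I .\]
Since $-K_Z\equiv\langle1,1\rangle$ and $-K_Z+D-A\equiv\langle a+2-k,a+1\rangle$ are ample, $I$ contains $1$, $-a-1$ and $a+2-k$.

The section $G_Y$ misses $A_Y$, and its preimage $G_X\subset X$ has normal bundle $N=2Q-D$. The restriction of $-K_X$ to $G_X$ is $-K_Z+N\equiv\langle-a,a+1\rangle$, which is ample. Moreover
\[-K_X\sim S+G_X+\phi^*(-K_Z-Q)\sim2G_X+\hat E+\phi^*(-K_Z-N-A).\]
If $a=1$, then $-K_Z-Q\equiv\langle1,0\rangle$ is ample. If $k\le2$, then $-K_Z-N-A\equiv\langle a+2-k,1-a\rangle$ is ample, because $0\le a-1<a+2-k$. As $-K_X$ is ample on $S$, $G_X$ and $\hat E$, in both cases it is positive on all curves. Finally $(-K_X)^n\ge(-K_X)^{n-1}\cdot G_X>0$.
\end{proof}

\begin{remark}\label{Needed}
Each of the following Fano 3-folds satisfies just one of the three alternatives.
\begin{itemize}
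\item (II): $Z=\PP^2$, $\cE=\cO\oplus\cO(2)$, and $A$ is a quartic.
\item (IV): $Z=\PP^1\times\PP^1$, $\cE=\cO(2,0)^{\oplus2}$, and $A$ is the diagonal. This is the example in \cite[Remark 7.1]{Pas25}.
\item (V): $Z=\PP^1\times\PP^1$, $\cE=\cO(1,0)\oplus\cO(2,0)$ with the section $(x_0,x_1^2)$, and $A=\{x_1=0\}$.
\end{itemize}
Note also that if $M$ is ample, then $H^1(Z,\cO(-D))=0$ and \eqref{seq} splits. So, by Proposition \ref{Fibration}, Constructions A and B give the same Fano varieties over any base without a smooth $\PP^1$-fibration.
\end{remark}

\section{Preliminaries for the study of 5-folds and 6-folds}
We use freely that Fano varieties are Mori dream spaces, together with the following results.

\begin{theorem}[{\cite{Wis91}, \cite[IV.2.6]{Kol96}, \cite[Theorem 4.1]{AW97}}]\label{Wis}
Let $V$ be smooth and projective of dimension $m$.
\begin{itemize}
\item[(i)] If a $K$-negative extremal ray has length $d$, locus $B$ and a non-trivial fiber $F$, then $\dim B+\dim F\ge m+d-1$. The same holds if $B$ is the locus of a maximal family of rational curves of degree $d$, the members through a general point of $B$ form a proper family, and $F$ is their union.
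\item[(ii)] A $K$-negative contraction with fibers of dimension at most $1$ has smooth target. It is a conic bundle or the blow-up of a smooth subvariety of codimension $2$. This also holds locally over the target.
\end{itemize}
\end{theorem}

A contraction $V\to W$ of fiber type is \emph{quasi-elementary} if its general fiber $F$ satisfies $\rho(F,V)=\rho_V-\rho_W$. Compositions of elementary contractions of fiber type have this property.

\begin{theorem}[{\cite[Theorem 1.1]{Cas08}}]\label{QE}
Let $V\to W$ be a quasi-elementary contraction of a smooth Fano variety. If $\dim W=2$ and $\rho_W\ge3$, then $W$ is a del Pezzo surface and the map is the projection of a product. If $\dim W=3$ and $\rho_W\ge4$, then $W$ is smooth and Fano.
\end{theorem}

In both cases $\delta_W\le\delta_V$, and a Fano 3-fold has $\delta\ge\rho-2$ \cite[Lemma 5.1]{Del14}. Hence
\begin{equation}\label{small}
\delta_V\le2\ \text{ and }\ \dim W\le3\quad\Longrightarrow\quad\rho_W\le\dim W+1 .
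\end{equation}

\begin{theorem}[{\cite[Corollary 1]{BCD07}}]\label{BCD}
Let $W$ be normal, projective and $\mathbb Q$-factorial, of dimension at most $4$. Suppose that $W$ is covered by a proper irreducible family of connected rational $1$-cycles, all of whose components are numerically proportional. Then their class spans an extremal ray, which has a contraction of fiber type.
\end{theorem}

\begin{theorem}[{\cite{AW93}, \cite[Theorems 1.10 and 1.11]{AW97}, \cite{ABW93}}]\label{AW}
Let $g\colon V\to V'$ be an elementary contraction of a projective variety with terminal singularities. Let $H$ be a $g$-ample Cartier divisor and $p$ a positive integer such that $K_V+pH$ is $g$-trivial. Let $F$ be a non-trivial fiber.
\begin{itemize}
\item[(i)] We have $\dim F\ge p-1$, and $\dim F\ge p$ if $g$ is birational.
\item[(ii)] If $\dim F=p>\dim V-\dim V'$, then $(F,H)\simeq(\PP^p,\cO(1))$. If moreover $g$ is birational and $V$ is smooth along $F$, then near $F$ the map $g$ is a smooth blow-up.
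\item[(iii)] If $\dim F\le p$, or if $g$ is birational and $\dim F=p+1$, then $H$ is $g$-spanned along $F$, and the normalizations of the components of $F$ have $\Delta$-genus zero.
\item[(iv)] If $V$ is a smooth 5-fold, $p=2$ and $g$ is small, then the exceptional locus is a disjoint union of copies of $\PP^3$ with normal bundle $\cO(-1)^{\oplus2}$.
\end{itemize}
\end{theorem}

Part (iv) also follows from \cite{Kaw89}, by using (iii) to cut with a general member of $|H|$. We add an elementary observation.

\begin{lemma}\label{Surface}
Let $G$ be a prime divisor in a smooth projective 5-fold $V$, with $\rho(G,V)\ge4$. Let $g$ and $g'$ be contractions of different extremal rays, with $\dim g(G)=2$. Then $G$ contains a 3-fold $U$ such that $g(U)$ is a curve, $\rho(U,V)=2$, and $g'$ is finite on $U$. In particular $\dim g'(G)=4$.

The same holds if $g'$ is defined on a small modification of $V$ which is an isomorphism along $G$.
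\end{lemma}
\begin{proof}
The classes of moving curves in $g(G)$ span a space of dimension at least $3$. Choose such a curve whose class is not proportional to the image of the ray of $g'$. Let $U$ be a component of its preimage in $G$ that dominates it. Then $N_1(U,V)$ is a plane not containing the ray of $g'$. If $\dim g'(G)\le3$, then $g'(G)=g'(U)$, and so $\rho(G,V)\le3$.
\end{proof}

\section{Fano 5-folds arising from Construction B with $\rho\ge7$ and $\delta=2$}
In this section $X=\mathscr C_B(Z;A,S_Y)$ satisfies the hypotheses of Theorem \ref{Main}. Thus $\delta_Z\le2$, and $\rho_Z\ge4,5,7$ for $n=4,5,6$ respectively. We allow $n=6$ for later use.

\begin{lemma}\label{OntoSurface}
If $Z$ has a quasi-elementary contraction onto a surface $W$ with $\rho_W\ge3$, then $W\simeq\Bl_2\PP^2$ and $W$ is a factor of $X$.
\end{lemma}
\begin{proof}
By Theorem \ref{QE} and \eqref{small}, $W\simeq\Bl_2\PP^2$ and $W$ is a factor of $Z$. The $(-1)$-curves span $\NE(W)$, and $A$ is non-positive on them by Lemma \ref{Curves}(iii). So $A$ is not pulled back from $W$, and it dominates $W$. The general fiber of $X\to W$ then contains reducible fibers of $\phi$. Hence $X\to W$ is quasi-elementary, and Theorem \ref{QE} applies again.
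\end{proof}

\begin{proposition}\label{Scroll}
Let $n\in\{5,6\}$, and let $q\colon Z\to W$ be the contraction of an extremal ray $R$ of length $2$, with $\dim W=n-2$. Suppose that $W$ has no elementary contraction of fiber type. If $n=6$, suppose also that $q$ is smooth, or that some divisor has degree $1$ on its general fiber. Then $X\simeq\Bl_2\PP^2\times W$.
\end{proposition}
\begin{proof}
The variety $W$ is $\mathbb Q$-factorial, and it has no covering family as in Theorem \ref{BCD}. Let $J\subset Z$ be the union of the fibers of dimension at least $2$. As $q$ is elementary, $\codim J\ge2$ and $\codim q(J)\ge3$. Outside $q(J)$, the map $q$ is a smooth $\PP^1$-fibration over a smooth base.

\smallskip\noindent\emph{Step 1: every extremal ray $R'\ne R$ has length $1$.}
The locus of $R'$ does not dominate $W$, since its curves would give a forbidden family. Suppose that its length is at least $2$. By Theorem \ref{Wis}(i) there are three possibilities.
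\begin{itemize}
\item $R'$ contracts a divisor to a point or a curve. This contradicts $\delta_Z\le2$.
\item $n=6$ and $R'$ contracts a divisor to a surface. This divisor dominates $W$, by Lemma \ref{Surface}.
\item $n=6$ and $R'$ has a three-dimensional fiber $F$. Then $q^{-1}(q(F))$ contains a divisor whose curves span only a plane, against $\delta_Z\le2$.
\end{itemize}
This proves the claim. By Lemma \ref{Curves}(iii), $A$ is non-positive on all rays $R'\neq R$. So it has degree $k>0$ on the general fiber of $q$.

\smallskip\noindent\emph{Step 2: every extremal ray of $W$ contains the image of a rational curve $C\subset Z$ of degree $1$ with $K_{Z/W}\cdot C=0$.}
Over a rational curve $\Gamma\subset W\smallsetminus q(J)$ we have a ruled surface $\mathbb F_e$, whose minimal section has degree $-K_W\cdot\Gamma-e\ge1$.

Suppose that the ray is divisorial. Since $\delta_Z\le2$, the image of its exceptional divisor has codimension $2$. A component $\Gamma$ of a general fiber is rational and avoids $q(J)$. It is $K$-negative by the formula above, so it has degree $1$. Then $e=0$, and we take the minimal section for $C$.

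Suppose that the ray is small, with locus $\Pi$. Then $n=6$, since for $n=5$ the variety $W$ is a smooth Fano 3-fold. Choose an extremal ray $R'$ of $Z$ mapping onto it. We have $\dim q^{-1}(\Pi)\le3$. The fibers of $R'$ are finite over $\Pi$, so they have dimension $2$ by Theorem \ref{Wis}(i).

Rational curves of degree $1$ move in families of dimension at least $3$. By bend-and-break, those in one fiber of $R'$ depend on at most two parameters, and on at most one if they pass through a given point. So such a family in $R'$ has dimension exactly $3$. It sweeps out a component $U$ of $q^{-1}(\Pi)$, which the contraction of $R'$ maps onto a curve. Its general member $C$ avoids the preimage of any given finite subset of $W$. As $q(U)$ is a surface, $U$ contains every one-dimensional fiber of $q$ that it meets.

We claim that $C\cap J=\emptyset$. Otherwise $C$ meets a two-dimensional fiber not contained in $U$, which is a plane by Theorem \ref{AW}(ii). Let $L\not\subset U$ be a line of this plane meeting $C$. The stable map $C\cup L$ has degree $3$, so it lies in a family of dimension at least $5$. By extremality of the ray of $W$, all members lie in $q^{-1}(\Pi)$. If the general member were irreducible, the family would have an irreducible locus containing $C$. That locus would lie in $U$, although it contains $L$. So the nearby members have the form $C'\cup L'$ with $L'\not\subset U$. Then $L'$ is a line of a fiber through one of the finitely many points of $C'\cap J$. This gives at most $3+1$ parameters, a contradiction.

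The ruled surface over $q(C)$ lies in $U$, so the contraction of $R'$ gives it a second fibration. Hence it is $\PP^1\times\PP^1$ with $C$ horizontal, and $K_{Z/W}\cdot C=0$.

\smallskip\noindent\emph{Step 3: $Z\simeq\PP^1\times W$ and $A=\{*\}\times W$.}
Write $A\equiv-\frac k2K_{Z/W}-q^*B$. By Step 2 and Lemma \ref{Curves}(iii), $B$ is nef. Over a general complete intersection curve $\Gamma\subset W$, the ramification of $A$ has degree $2(1-k)B\cdot\Gamma\le0$. So $A$ is finite and \'etale over an open set $W^\circ\subset W\smallsetminus q(J)$ whose complement has codimension at least $2$. The complement of $q^{-1}(W^\circ)$ in $Z$ also has codimension at least $2$. So $W^\circ$ is simply connected, and $k=1$.

Now $-K_Z-A$ is positive on all extremal rays. Thus $A$ is Fano, and it is birational onto $W$. The exceptional $\mathbb Q$-divisor $\Xi=K_A-(q|_A)^*K_W$ is effective by the negativity lemma, and
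\begin{equation}\label{normal}
-A|_A\equiv\Xi+2q^*B|_A .
\end{equation}
Suppose that an extremal ray of $A$ is negative on $A|_A$. By adjunction it has length at least $2$, and $q$ does not contract it. It is not of fiber type, since it would give a forbidden family on $W$. So it contracts a divisor to a point, or, if $\dim A=4$, to a curve. In the first case $\rho_A\le3$ \cite[Proposition 5]{Tsu06}, and in the second $\rho_A\le5$ \cite{Cas09}. This contradicts $\rho_A\ge\rho_Z-1$.

So $A|_A$ is nef, and \eqref{normal} forces $A|_A\equiv0$ and $\Xi=0$. As $-K_A$ is ample, $q|_A$ is finite, hence an isomorphism. Then $q$ is a $\PP^1$-bundle having a section with trivial normal bundle. The claim follows from $H^1(W,\cO_W)=0$.

\smallskip\noindent\emph{Step 4: conclusion.}
The fibers of $X\to W$ are copies of $\Bl_2\PP^2$. On them $E$ and $\hat E$ cut out two $(-1)$-curves which meet. One of these is the middle curve of the chain of three. After exchanging $Y$ with $\hat Y$ if necessary, the fibers of $Y\to W$ are therefore $\PP^1\times\PP^1$.

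So $Y=\PP^1\times Z'$ for a $\PP^1$-bundle $Z'\to W$, and the center of $X\to Y$ is $\{*\}\times A'$ for a section $A'$. This exhibits $X$ as the result of Construction A on $(Z',A')$. Steps 1--3 apply to $Z'\to W$, and give $Z'\simeq\PP^1\times W$ with $A'=\{*\}\times W$. Hence $X\simeq\Bl_2\PP^2\times W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for $n\le5$]
Take an extremal ray of $Z$ which is positive on $A$. By Lemma \ref{Curves}(iii), its length is at least $2$. If it were birational, it would contract a divisor to a variety of dimension at most $n-4$, giving $\rho_Z\le n-1$. So its contraction $q\colon Z\to W$ is of fiber type, and $\dim W=n-2$ by \eqref{small}.

For $n=4$, apply Lemma \ref{OntoSurface}. Let $n=5$. If $W$ has an elementary contraction of fiber type, its target is a surface with $\rho\ge3$, and Lemma \ref{OntoSurface} applies again. Otherwise apply Proposition \ref{Scroll}.
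\end{proof}

\section{Fano 6-folds arising from Construction B with $\rho\ge9$ and $\delta=2$}
The case $n=6$ reduces to a statement about 5-folds.

\begin{theorem}\label{Five}
Let $Z$ be a smooth Fano 5-fold with $\delta_Z\le2$ and $\rho_Z\ge7$. Let $H$ be a divisor such that $-K_Z-H$ is ample and $-H$ is not pseudo-effective. Then $Z$ has an elementary contraction onto a 4-fold such that $H$ has degree $1$ on the general fiber.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main} for $n=6$]
If $-K_Z-D$ is not ample, Proposition \ref{Fibration} gives a smooth $\PP^1$-fibration $q\colon Z\to W$. Suppose that it is ample. The divisors $-D$ and $D-A$ have sum $-A$, so they are not both pseudo-effective. By (I), Theorem \ref{Five} applies to $H=D$ or to $H=A-D$, and gives a contraction $q\colon Z\to W$, necessarily of length $2$. In both cases $\rho_W\ge6$, so $W$ has no elementary contraction of fiber type by \eqref{small}. Now apply Proposition \ref{Scroll}.
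\end{proof}

We turn to Theorem \ref{Five}. Every prime divisor $B\subset Z$ has $\rho(B,Z)\ge5$. By \eqref{small}, elementary contractions of fiber type have four-dimensional target. By Theorem \ref{Wis}(i), all extremal rays then have length at most $2$. Since $H\cdot C<-K_Z\cdot C$ for every curve $C$, the divisor $-K_Z-2H$ is nef and vanishes on every $H$-positive extremal ray.

\emph{We assume that no $H$-positive extremal ray of $Z$ is of fiber type, and derive a contradiction.} We run a minimal model program for $-H$, of the form
\[Z\dashrightarrow\tZ\longrightarrow Z_1\longrightarrow Z_2\stackrel{\psi}{\longrightarrow}W ,\]
and write $K$ and $H$ for the corresponding divisors on each model. Any of the three birational maps may be the identity.

\subsection{The flips}
Call an extremal ray \emph{critical} if it is positive on $H$ and trivial on $-K-2H$. Its curves have even degree. Starting from $Z$, flip small critical rays as long as there are any, and call the result $\tZ$. The divisor $-K-2H$ stays nef.

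We claim that $\tZ$ is obtained as follows. Blow up disjoint subvarieties $P_i\simeq\PP^3$ of $Z$ with normal bundle $\cO(-1)^{\oplus2}$, obtaining $\widehat Z$ with exceptional divisors $\Theta_i\simeq\PP^3\times\PP^1$. Then contract each $\Theta_i$ onto a curve $\ell_i\simeq\PP^1$. A variety obtained in this way is smooth, and
\[\mathcal N_{\ell_i}\simeq\cO(-1)^{\oplus4},\qquad-K\cdot\ell_i=-2,\qquad H\cdot\ell_i=-1 .\]
Its anticanonical divisor pulls back to $\Lambda+2\sum\Theta_i$, where $\Lambda$ is the pull-back of $-K_Z$. So, for an irreducible curve $\Gamma$ other than the $\ell_i$,
\begin{equation}\label{weight}
\Gamma\text{ meets }\textstyle\bigcup\ell_i\text{ in }s\text{ points}\quad\Longrightarrow\quad-K\cdot\Gamma\ge2s+1 .
\end{equation}
By Theorem \ref{AW}(iv), the locus of the next small critical ray consists of copies of $\PP^3$ whose lines have degree $2$. By \eqref{weight} they miss the $\ell_i$. The claim follows by induction.

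The bound $\delta_Z\le2$ need not hold on $\tZ$. The next two lemmas measure its failure.

\begin{lemma}\label{Cycle}
Let $\zeta$ be a connected effective $1$-cycle on $\widehat Z$ with $\Theta_i\cdot\zeta=0$ for all $i$. Suppose that, for $i=1,\dots,s$, it meets $\Theta_i$ and contains no fiber of $\Theta_i\to P_i$. Then $\Lambda\cdot\zeta\ge2s+1$.
\end{lemma}
\begin{proof}
Since $-\Theta_i$ is ample on $\Theta_i$, some component of $\zeta$ is not contained in $\bigcup\Theta_i$. It contributes at least $1$. For $i\le s$, connectedness gives a component which is positive on $\Theta_i$, so another one lies in $\Theta_i$. That one contributes at least $2$, because $\Lambda|_{\Theta_i}=\cO(2,0)$.
\end{proof}

Let $\tZ\to V$ be a birational contraction with $V$ $\mathbb Q$-factorial. The images of its exceptional divisors are called \emph{centers}. For a prime divisor $B\subset V$ with transform $\widetilde B\subset\tZ$, let $c(B)$ be the number of centers that meet $B$. Let $x(B)$ be the number of curves $\ell_i$ that meet $\widetilde B$ and are not contained in it.

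\begin{lemma}\label{Count}
\begin{itemize}
\item[(i)] $\rho(B,V)+c(B)+x(B)\ge\rho_Z-2\ge5$.
\item[(ii)] Suppose that $s$ general points of $\widetilde B$ lie on an irreducible curve in $\widetilde B$, of degree at most $2s$, that misses the $\ell_i$. Then $x(B)<s$. In particular $x(B)=0$ if $\widetilde B$ is covered by curves of degree at most $2$.
\end{itemize}
\end{lemma}
\begin{proof}
The exceptional divisors pair perfectly with the kernel of $N_1(\tZ)\to N_1(V)$. Hence $\rho(\widetilde B,\tZ)\le\rho(B,V)+c(B)$. Identify $N_1(Z)$ with $N_1(\tZ)$. A line in $P_i$ has class $-\ell_i$, and the class of any curve not contained in $\bigcup P_i$ differs from that of its transform by multiples of the $\ell_i$ which the transform meets. So the transform $B_Z\subset Z$ has $\rho(B_Z,Z)\le\rho(\widetilde B,\tZ)+x(B)$, which gives (i).

If $x(B)\ge s$, let the $s$ points tend to points on $s$ of the curves counted by $x(B)$. Take a limit of the given curves inside the transform of $B$ in $\widehat Z$. This cycle contradicts Lemma \ref{Cycle}, because a fiber of $\Theta_i\to P_i$ maps onto $\ell_i$. The last assertion uses \eqref{weight}.
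\end{proof}

\subsection{The divisorial contractions}

\begin{lemma}\label{Critical}
The critical rays of $\tZ$ contract divisors $G_1,\dots,G_t$ onto surfaces. These divisors are disjoint from each other and from the $\ell_i$.
\end{lemma}
\begin{proof}
Let $R$ be a critical ray and $B$ its locus, which is a divisor or all of $\tZ$. Choose a family of rational curves in $R$ covering $B$, of minimal degree $d$.

Suppose $d\ge4$ and $B$ is a divisor. By Theorem \ref{Wis}(i), $d=4$, and any two points of $B$ lie on a connected cycle of degree $4$ with components in $R$. So $\rho(B,\tZ)=1$, and $x(B)\le1$ by \eqref{weight}. This contradicts Lemma \ref{Count}.

Suppose $d\ge4$ and $B=\tZ$. By our assumption there is at least one curve $\ell_1$. Since $\rho_Z>1$, Theorem \ref{Wis}(i) gives $d=4$, and the cycles of the family through any point sweep out a set of dimension at least $3$. By \eqref{weight}, a cycle through a point of $\ell_1$ is irreducible and meets no other $\ell_i$. As $\ell_1\notin R$, the union of these cycles contains a prime divisor $B'$ with $\rho(B',\tZ)\le2$ and $x(B')\le1$. This again contradicts Lemma \ref{Count}.

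So $d=2$, the family is proper, and $B$ misses the $\ell_i$. By our assumption $B$ is a divisor. Its fibers have dimension at least $2$ and $\rho(B,\tZ)\ge5$, so its image is a surface.

Different rays have different divisors, by Lemma \ref{Surface}. Suppose that $G_1$ meets $G_2$. No fiber of $G_1$ lies in $G_2$, since it would dominate the image of $G_2$ and give $\rho(G_2,\tZ)\le2$. So $G_2$ is positive on these fibers, and it meets the 3-fold $U\subset G_1$ of Lemma \ref{Surface} in dimension at least $2$. This intersection dominates the image of $G_2$. Hence $\rho(G_2,\tZ)\le3$, a contradiction.
\end{proof}

By Theorem \ref{AW}(ii), each $G_j$ is contracted as in a smooth blow-up, except over finitely many points. The other extremal rays on which $-K-2H$ vanishes are spanned by curves $\ell_i$. So, for small $\varepsilon>0$, the divisor $-K-2H-\varepsilon(H+\sum G_j)$ is nef and defines a map $\tZ\to Z_1$. It contracts the $G_j$ onto disjoint surfaces $\Sigma_j$ and is an isomorphism elsewhere. The variety $Z_1$ is locally factorial and terminal, with finitely many singular points, all on the $\Sigma_j$. The divisor $-K-(2+\varepsilon)H$ is ample on it.

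\begin{lemma}\label{Weight}
An irreducible curve $\Gamma\subset Z_1$ other than the $\ell_i$ has positive degree. If it lies in no $\Sigma_j$ and meets $\bigcup\ell_i\cup\bigcup\Sigma_j$ in $s$ points, its degree is at least $2s+1$.
\end{lemma}
\begin{proof}
The $G_j$ have discrepancy $2$, so by \eqref{weight} only the case $\Gamma\subset\Sigma_j$ needs an argument. Regard $G_j$ as a divisor in $Z$, and let $R_j$ be the ray of the curves in its fibers. Suppose that another extremal ray of $Z$ is negative on $G_j$. A fiber of dimension at least $2$ would dominate $\Sigma_j$ and give $\rho(G_j,Z)\le2$. So this ray contracts $G_j$ onto a 3-fold, against Lemma \ref{Surface}. Hence $-K_Z+2G_j$ is nef and vanishes only on $R_j$. It is therefore positive on a curve of $G_j$ dominating $\Gamma$.
\end{proof}

Let $V$ be $Z_1$, or the variety $Z_2$ defined below, and let $\lambda>2$ be the largest number such that $-K-\lambda H$ is nef on $V$. It exists because $-H$ is not pseudo-effective on $Z$. The extremal rays on which $-K-\lambda H$ vanishes are $H$-positive; we call them the \emph{next rays}. If $p$ is the numerator of $\lambda$, then $-K\equiv pH'$ on them, for an integral combination $H'$ of $K$ and $H$. By Theorem \ref{AW}(i),
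\[\lambda\in\{5/2,\,3,\,4,\,5,\,6\},\]
and a next ray can be birational only if $\lambda\in\{3,4\}$.

Suppose that a next ray contracts a divisor $B$ to a point. Its normalization $B^\nu$ has $\Delta$-genus zero, so it contains lines and has sectional genus zero. Write $B|_B\equiv-mH$, with $m$ a positive integer. Adjunction gives $-2\le(3-\lambda-m)\,H^4\cdot B$. Hence
\begin{equation}\label{point}
B^\nu\simeq\PP^4,\quad\text{or }\lambda=3\text{ and }B^\nu\text{ is a quadric.}
\end{equation}

\begin{lemma}\label{ToCurves}
If $\lambda=3$ on $Z_1$, every birational next ray contracts a divisor onto a curve, with fibers $\PP^3$. The divisors of different rays are disjoint.
\end{lemma}
\begin{proof}
Suppose that a divisor $B$ is contracted to a point. By \eqref{point}, three general points of $B$ lie on a conic, of degree $6$, so $x(B)\le2$. By Lemma \ref{Count}, some $\Sigma_j$ meets $B$, necessarily in positive dimension. The lines meeting $\Sigma_j$ cover $B$ and have degree at most $1$ in $\tZ$. So $x(B)=0$ and $t\ge4$. But $t\le3$, because the $G_j$ are disjoint and $\delta_Z\le2$.

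So the non-trivial fibers are copies of $\PP^3$, by Theorem \ref{AW}. A general line in a fiber lies in the smooth locus and has degree $3$. It moves in a family of dimension at least $5$, so it leaves the fiber, and the ray is divisorial. If two such divisors met, one would contain a surface lying in a fiber of the other. That surface would be finite over a curve.
\end{proof}

If $\lambda=3$ on $Z_1$ and all next rays are birational, let $Z_1\to Z_2$ contract their divisors $F_1,\dots,F_u$ onto disjoint curves $C_1,\dots,C_u$. Near each fiber contained in the smooth locus this is a smooth blow-up, with discrepancy $3$. So $Z_2$ is again locally factorial and terminal with isolated singularities, and $-K-3H$ is ample on it. In all other cases put $Z_2=Z_1$ and $u=0$.

The centers in $Z_2$ are the $C_j$ and the images of the $\Sigma_j$, which keep their names, as do the $\ell_i$. By Lemma \ref{Weight}, applied to lines,
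\begin{equation}\label{one}
\text{a fiber of $F_j\to C_j$ meets at most one of the subvarieties $\ell_i$, $\Sigma_k$.}
\end{equation}
The general fiber meets none of them. Otherwise one of them would meet all fibers, so that $c(F_j)+x(F_j)\le1$ on $Z_1$, against Lemma \ref{Count}. In particular $\ell_i\not\subset F_j$ and $C_j\not\subset\Sigma_k$. Also, by \eqref{one}, the $\ell_i$ remain disjoint in $Z_2$.

Say that two centers are \emph{linked} if the transforms of their divisors meet in $Z$. Two surfaces $\Sigma_j$ are never linked. A curve $C_j$ is linked to $\Sigma_k$ only if it meets it, and to $C_k$ only if some $\ell_i$ meets both.

\begin{lemma}\label{Three}
Among any three centers, two are linked. In particular $t\le2$.
\end{lemma}
\begin{proof}
We work in $Z$. A fixed prime divisor spans an extremal ray of the effective cone, so any three such divisors have independent classes. As $\delta_Z\le2$, no prime divisor is disjoint from three of them.

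Suppose that a prime divisor $B_1$ is disjoint from two of them, $B_2$ and $B_3$. Then $N_1(B_1,Z)=B_2^\perp\cap B_3^\perp$. By \cite[Proposition 2.5]{Cas12}, there is an exceptional $\PP^1$-bundle $E_0$ whose fiber $e$ satisfies $B_1\cdot e>0$ and $e\notin N_1(B_1,Z)$. The class of any curve $\Gamma\subset E_0$ lies in $\mathbb Re+N_1(B_1,Z)$. Hence
\begin{equation}\label{prop}
(B_2\cdot\Gamma,\,B_3\cdot\Gamma)\in\mathbb R\,(B_2\cdot e,\,B_3\cdot e),\qquad B_2\cdot e\ge0,\quad B_3\cdot e\ge0 .
\end{equation}

Now let $B_1,B_2,B_3$ be the divisors of three pairwise unlinked centers. Then $B_2$ and $B_3$ must meet $E_0$. They contain none of its fibers, so both are positive on $e$. By \eqref{prop}, $B_2\cdot\Gamma=0$ for all curves $\Gamma\subset E_0\cap B_2$.

If $B_2=G_j$, this is false, as $E_0$ meets a fiber of $G_j$ in a curve. Let $B_2$ be the transform of $F_j$, and take a component $U$ of $E_0\cap B_2$ meeting all fibers of $E_0$. Then $\rho(U,Z)\ge4$. So $U$ is not one of the $P_i$, and by \eqref{one} it does not lie over a single point of $C_j$. It therefore meets the general fiber of $F_j$ in a surface, whose curves are negative on $B_2$. This is a contradiction.
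\end{proof}

\begin{lemma}\label{Linear}
Let $\Pi\subset Z_2$ have normalization $\PP^r$, $r\ge2$, on which $-K$ and $H$ pull back to $\cO(4)$ and $\cO(1)$. Then $\Pi$ meets at most two of the $C_j$, and contains no $\Sigma_k$. If it meets two of the $C_j$, it meets no $\Sigma_k$ outside them.
\end{lemma}
\begin{proof}
Take points of $\Pi$ on $C_1$ and $C_2$, and a third point $z\notin C_1\cup C_2$ on another center. The line through the first two has degree at most $-2$ in $Z_1$. So it is one of the $\ell_i$, and it does not contain $z$. A general conic through the three points has degree at most $2$ in $Z_1$, and at most $-1$ if $z$ lies on a third $C_j$. By Lemma \ref{Weight}, $z$ lies on no $C_j$, and the conics lie in some $\Sigma_k$; thus $\Sigma_k\subset\Pi$.

In particular $\Pi$ meets at most two of the $C_j$. So $\Sigma_k\subset\Pi$ would give $\rho(G_k,Z)\le1+1+2$, which is impossible.
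\end{proof}

\subsection{The fibration}
From now on $\lambda$ refers to $Z_2$. If $\lambda=3$, then $u=0$, and by construction some next ray is of fiber type.

If $\lambda=4$, no next ray is birational. Indeed, it would contract a divisor $B$ to a point, with $B^\nu\simeq\PP^4$. Lines give $x(B)\le1$, so $c(B)\ge3$ and some $C_j$ meets $B$. The lines through a point of $B\cap C_j$ then give $x(B)=0$, so $c(B)\ge4$. This contradicts $t\le2$ and Lemma \ref{Linear}, since a surface $\Sigma_k$ meeting $B$ meets it in positive dimension. Moreover the next ray is unique, because its fibers have dimension at least $3$.

So in all cases a next ray gives a contraction of fiber type $\psi\colon Z_2\to W$, and
\begin{equation}\label{rho}
\rho_W+t+u=\rho_Z-1\ge6 .
\end{equation}
Put $m_i=\sum_jF_j\cdot\ell_i$. On $Z_2$ we have $-K\cdot\ell_i=3m_i-2$ and $H\cdot\ell_i=m_i-1$, so
\begin{equation}\label{mi}
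(-K-4H)\cdot\ell_i=2-m_i .
\end{equation}
If $\lambda\ge5$, then $-K-4H$ is ample, so $m_i\le1$. No two $C_j$ are then linked, and $u\le2$. If $\lambda=5/2$, then $u=0$. In both cases $\dim W\le1$, against \eqref{rho}. We are left with
\[(\lambda,\dim W)\in\{(3,3),\,(3,2),\,(4,2),\,(4,1),\,(4,0)\}.\]

\begin{lemma}
In the first four cases $W$ is smooth. The map $\psi$ is, respectively, a $\PP^2$-bundle outside finitely many points, a flat family of three-dimensional quadrics, a $\PP^3$-bundle, and a flat family of four-dimensional quadrics.
\end{lemma}
\begin{proof}
As $\psi$ is elementary, no divisor maps to codimension $2$ or more. So the fibers have dimension at most $\lambda$, and $\psi$ is equidimensional, except over finitely many points in the first case. By Theorem \ref{AW}(iii), $H$ is $\psi$-spanned.

If $\dim W\ge2$, cut with two general members of $|H|$, locally over $W$. This gives a $K$-negative contraction of a smooth 3-fold onto $W$, with fibers of dimension at most $1$. So $W$ is smooth, and $\psi$ is flat wherever it is equidimensional.

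The general fiber is as stated, by the Kobayashi--Ochiai theorem. On any fiber of the expected dimension, vanishing and base change give $H^i(\cO(jH))=0$ for $i>0$ and $j>-\lambda$. By Castelnuovo--Mumford regularity, $H$ is very ample on it, with the same degree and number of sections as on the general fiber.
\end{proof}

A \emph{line} now means a curve of $H$-degree $1$ in a fiber of $\psi$. Note that the preimage of a prime divisor of $W$ is a prime divisor. We exclude the five cases in turn.

\paragraph{1. \fbox{$\lambda=3$, $\dim W=3$.}}
We first show that $t\le1$. Suppose $t=2$. Since $\rho(G_j,Z)\ge5$, the images $\psi(\Sigma_j)$ are divisors. They are disjoint, because no line joins $\Sigma_1$ to $\Sigma_2$. The divisor $\psi^{-1}\psi(\Sigma_j)$ is a union of lines meeting $\Sigma_j$, so it misses the $\ell_i$. Its transform $G_j'\subset Z$ is fixed, and $G_1\cup G_1'$ is disjoint from $G_2\cup G_2'$.

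Apply \eqref{prop} to $(B_1,B_2,B_3)=(G_1,G_2,G_2')$. Since $e\notin N_1(G_1,Z)$, we have $E_0\ne G_1'$. So $G_2$, being disjoint from $G_1$ and $G_1'$, meets $E_0$. A curve $\Gamma\subset E_0$ in a fiber of $G_2$ has $G_2\cdot\Gamma<0<G_2'\cdot\Gamma$, against \eqref{prop}.

Hence $t\le1$, and Lemma \ref{Count} gives
\begin{equation}\label{four}
\rho(B,Z_1)+x(B)\ge4\quad\text{for every prime divisor }B\subset Z_1 .
\end{equation}
Let $\Gamma\subset W$ be a smooth rational curve over which $\psi$ is a bundle, and which is not the image of an $\ell_i$. Write $\psi^{-1}(\Gamma)=\PP(\cO\oplus\cO(a)\oplus\cO(b))$ with $0\le a\le b$. The minimal section has degree $-K_W\cdot\Gamma-a-b\ge1$. So if $\Gamma$ has degree at most $2$, one of the following holds.
\begin{itemize}
\item[($\alpha$)] $a=b=0$, and $\psi^{-1}(\Gamma)$ is covered by curves of degree at most $2$.
\item[($\beta$)] $\Gamma$ has degree $2$, and $\psi^{-1}(\Gamma)$ is the blow-up of $\PP^3$ along a line. Two general points of it lie on a curve of degree $4$ missing the $\ell_i$.
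\end{itemize}
The smooth 3-fold $W$ is uniruled and $\rho_W\ge5$. By \cite{Mor82}, it has a $K$-negative elementary contraction which is divisorial or a conic bundle.

In the divisorial case, let $B$ be the preimage of the exceptional divisor. If the latter maps onto a curve, its fibers have degree $1$, so $\rho(B,Z_1)\le3$ and $x(B)=0$. If it maps to a point, it is a plane or a quadric, and two general points of it lie on a curve $\Gamma$ as above of degree $2$. Then $\rho(B,Z_1)\le2$ and $x(B)\le1$. Both conclusions contradict \eqref{four}.

So there is a conic bundle $W\to W'$ onto a smooth surface. The composition $g\colon Z_1\to W'$ is equidimensional, hence flat, and the preimage $B$ of an irreducible curve has $\rho(B,Z_1)\le3$. If the general conic is of type ($\alpha$), the preimage of a general curve contradicts \eqref{four}.

Suppose that it is of type ($\beta$). We claim that two curves $\ell_1,\ell_2$ not contracted by $g$ have disjoint images. Otherwise choose points on them in one fiber of $g$. By flatness, this pair is a limit of general pairs in general fibers. The curves of degree $4$ through these pairs have a limit in $\widehat Z$ that meets $\Theta_1$ and $\Theta_2$ and lies over a point of $W'$. This contradicts Lemma \ref{Cycle}, and proves the claim. Now take $B=g^{-1}g(\ell_1)$, or the preimage of a general curve if $g$ contracts all the $\ell_i$. Then $x(B)=0$, against \eqref{four}.

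\paragraph{2. \fbox{$\lambda=3$, $\dim W=2$.}}
Here $W$ is a smooth rational surface with $\rho_W\ge4$. By Lemma \ref{Count}, the preimage $B$ of any irreducible curve has $x(B)\ge1$. Write $-K-3H\sim\psi^*N$.

Let $\Gamma\subset W$ be a curve with $\Gamma^2<0$, and $B=\psi^{-1}(\Gamma)$. Choose an extremal ray of $\tZ$ mapping onto the ray of $\Gamma$. Its fibers are finite over $\Gamma$. If it were $K$-negative, its locus would be a divisor covered by curves of degree $1$. This divisor would be either $\widetilde B$, giving $x(B)=0$, or some $G_j$, giving $\rho(G_j,Z)\le3$. So the ray is spanned by some $\ell_i\subset B$. As $\psi^*N\cdot\ell_i=1$, the map $\ell_i\to\Gamma$ is birational and $N\cdot\Gamma=1$.

If $B$ were singular along $\ell_i$, each fiber over $\Gamma$ would be a cone with a vertex on $\ell_i$. By Lemma \ref{Weight} no other $\ell_k$ would meet $B$, so $x(B)=0$. Thus the natural map $\mathcal N_{\ell_i}=\cO(-1)^{\oplus4}\to\cO_{\ell_i}(B)$ is not zero, and $\Gamma^2=-1$.

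Choose a fibration $W\to\PP^1$ with rational fibers. It has a reducible fiber, which by the above consists of two $(-1)$-curves. So a general fiber $\Gamma$ has $N\cdot\Gamma=2$. Its preimage $B$ is smooth, and the sections of $B\to\Gamma$ have positive degrees congruent to $2$ modulo $3$.

The sections of minimal degree $d$ form a projective scheme, whose components have dimension at least $(d-2)+3$. By the rigidity lemma, evaluation at a point of $\Gamma$ is a finite map from this scheme to a 3-fold. So $d=2$ and these sections cover $B$. Hence $x(B)=0$, a contradiction.

\medskip
In the remaining cases $\lambda=4$. By \eqref{mi}, two linked curves $C_j$, $C_k$ are joined by a line. Any line joining them is one of the $\ell_i$, by Lemma \ref{Weight}, and it meets no third curve $C_h$. For distinct indices,
\begin{equation}\label{lines}
\text{a line meeting $C_h$ is disjoint from every line joining $C_j$ to $C_k$.}
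\end{equation}
Indeed, a common point outside $C_j\cup C_k$ contradicts Lemma \ref{Weight}. A common point on $C_j\cup C_k$ would give two of the $\ell_i$ meeting in $Z_2$.

\paragraph{3. \fbox{$\lambda=4$, $\dim W=2$.}}
Linked centers meet a common fiber, and by Lemma \ref{Linear} no $\Sigma_k$ lies in a fiber. Only finitely many fibers meet two different centers, since otherwise a general line joining them would contradict Lemma \ref{Weight}.

\smallskip\noindent\emph{(a) If $C_1$ lies in a fiber, then $t+u\le3$.}
Suppose that another center has a point $z\notin C_1$ in this fiber. The infinitely many lines from $z$ to $C_1$ have degree at most $1$ in $Z_1$. By Lemma \ref{Weight} they lie in some $\Sigma_k$, which is impossible. So a center linked to $C_1$ is a surface meeting the fiber in a finite set, and it dominates $W$.

If $t+u\ge4$, such a center exists, because $\delta_Z\le2$. It meets every fiber, so all the other centers are curves lying in fibers. They are pairwise unlinked, against Lemma \ref{Three}.

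\smallskip\noindent\emph{(b) Suppose that $t+u\ge3$ and no center lies in a fiber. Then the centers map onto distinct curves, $W\not\simeq\PP^2$, and at most one of these curves meets the general fiber of any given ruling $W\to\PP^1$.}

Since $u\ge1$, no center dominates $W$, and the first assertion follows. Each $\Sigma_k$ meets the general fiber over its image in a line, because by Lemma \ref{Weight} it contains all its secants there.

Let $\Gamma$ be a general line if $W=\PP^2$, and a general fiber of the ruling otherwise. Let $e\in\{3,2\}$ be its degree. Write $\psi^{-1}(\Gamma)$ as the bundle of one-dimensional subspaces of a rank $4$ bundle $\mathcal V$ of degree $v$. A subbundle $\cO(a)\subset\mathcal V$ gives a section of degree $e+v-4a$. Give the $C_j$ weight $3$ and the $\Sigma_k$ weight $2$. By Lemma \ref{Weight}, the degree of a section exceeds the total weight of the centers it meets.

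Choose a set of centers whose images meet $\Gamma$, possibly empty, of total weight $w$. For each one, choose a point or a line in which it meets a fiber over $\Gamma$. Incidence with these defines a subsheaf of $\mathcal V$ of colength $w$, which contains $\cO(a)$ for $a=\lceil(v-w)/4\rceil$. If the saturation of $\cO(a)$ in $\mathcal V$ has degree $a+z$, its section misses at most $z$ of the chosen centers. So $e+v-4(a+z)>w-3z$, and therefore
\[(w-v)\bmod4\ \in\ \{0,\dots,e-1\}.\]
The subset sums of the weights of two centers never lie in two consecutive residues modulo $4$. Those of three centers, at least one of weight $3$, take all four residues. This proves (b).

\smallskip
Let $\rho_W\le2$. Then $t+u\ge4$ by \eqref{rho}. By (a) and (b), $W$ is a Hirzebruch surface and three centers lie over distinct fibers of its ruling. They are pairwise unlinked, against Lemma \ref{Three}.

Let $\rho_W\ge3$. Take a smooth rational curve $\Gamma\subset W$ with $\Gamma^2<0$, and put $B=\psi^{-1}(\Gamma)$. We claim that $x(B)=0$. If $\Gamma$ is the image of some $C_j$, use the lines meeting $C_j$. Otherwise consider a minimal section over $\Gamma$, which has degree at most $1$.
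\begin{itemize}
\item If it has degree $1$, then $B\simeq\PP^1\times\PP^3$ is covered by such sections.
\item If not, it is an $\ell_i$ with $m_i=0$. Its normal bundle $\cO(-1)^{\oplus4}$ surjects onto $\cO(\Gamma^2)$. So $\Gamma^2=-1$ and $B\simeq\PP(\cO\oplus\cO(1)^{\oplus3})$, which is covered by sections of degree $2$.
\end{itemize}
This proves the claim. Now Lemma \ref{Count} gives $c(B)\ge t+u+\rho_W-3$. So $\rho_W=3$, $t+u\ge3$, and the image of each center meets every such curve $\Gamma$.

Choose a ruling of $W$. It has one singular fiber $\Gamma_1+\Gamma_2$, and a negative section $\Gamma_0$, say disjoint from $\Gamma_2$. The image of each center meets both $\Gamma_0$ and $\Gamma_2$. So it is not a point, and if it lies in a fiber of the ruling it equals $\Gamma_1$. By (b) there are at most two centers, a contradiction.

\paragraph{4. \fbox{$\lambda=4$, $\dim W=1$.}}
Here $t+u\ge5$, so $u\ge3$. In a quadric, every point is joined to a given curve by some line. So two of the $C_j$ cannot lie in the same fiber. By Lemma \ref{Three}, at most two of them lie in fibers.

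If $C_h$ dominates $W$, the lines meeting it cover a $\psi$-ample divisor. So $C_h$ is joined by a line to every $C_j$ lying in a fiber. By \eqref{lines}, it also belongs to every pair of the $C_j$ joined by a line. If $C_1$ and $C_2$ both dominated $W$, then $C_3$ could not lie in a fiber. It would dominate $W$ too, and no pair could be linked, against Lemma \ref{Three}.

So $u=3$ and $t=2$. Say $C_1$ dominates $W$, while $C_2$ and $C_3$ lie in different fibers $B_2$ and $B_3$. These fibers are covered by lines meeting $C_2$ and $C_3$ respectively, so $x(B_j)=0$ and $c(B_j)\ge4$. Hence $\Sigma_1$ meets both fibers and dominates $W$. A line joining $C_1$ to $\Sigma_1$ in a general fiber now contradicts Lemma \ref{Weight}.

\paragraph{5. \fbox{$\lambda=4$, $\dim W=0$.}}
Here $u\ge4$, so we may assume that $\ell_1$ joins $C_1$ to $C_2$. It meets $F_1$ and $F_2$ once each, transversally. By \eqref{one}, the fiber of $F_2$ that it meets lies in the smooth locus of $Z_1$.

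Contract only $F_2$. The result is smooth along $\ell_1$. The new normal bundle $\mathcal N$ of $\ell_1$ has degree $-1$ and satisfies $\mathcal N(-1)\subset\cO(-1)^{\oplus4}\subset\mathcal N$. So $\mathcal N\simeq\cO^{\oplus3}\oplus\cO(-1)$, and the deformations of $\ell_1$ sweep out a divisor. They all meet $F_1$.

Thus $Z_2$ contains a divisor covered by lines meeting $C_1$, and likewise one for $C_2$. Both are ample, as $\rho_{Z_2}=1$. The first meets $C_3$, so a line joins $C_1$ to $C_3$. The second meets this line, against \eqref{lines}. This completes the proof of Theorem \ref{Five}.\qed

\subsection{The bounds and their sharpness}
We use that $\delta_{V_1\times V_2}=\max\{\delta_{V_1},\delta_{V_2}\}$ \cite[Lemma 5]{Cas23}. Let $V_0$ be the Fano model of the blow-up of $\PP^4$ at eight general points \cite{CCF19}. It has $\rho=9$ and is not a product, so $\delta_{V_0}\le2$ by \cite[Corollary 1.3]{Cas12}.

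\begin{proof}[Proof of Corollary \ref{Bounds}]
The product $\Bl_2\PP^2\times T$ arises from Construction A with $Z=\PP^1\times T$, $A=\{*\}\times T$ and $D=0$. It has $\delta=2$ exactly when $\delta_T\le2$.

A Fano 3-fold with $\delta\le2$ has $\rho\le4$, and the 13 families with $\rho=4$ all have $\delta=2$ \cite[\S6]{Pas25}. A Fano 4-fold with $\rho>9$ is a product of surfaces \cite[Theorem 1.1]{Cas25}, and so has $\delta\ge4$. The statements now follow from Theorem \ref{Main}. The value $12$ is attained by $\Bl_2\PP^2\times V_0$.
\end{proof}

\begin{remark}\label{Sharp}
Let $T_0$ be a Fano 3-fold of family \#4-2. It has $\rho=4$ and $\delta=2$, is not a product, and arises from Construction A \cite[\S6]{Pas25}. Its product with any Fano variety also arises from Construction A. The varieties
\[T_0\times\PP^1,\qquad T_0\times\PP^1\times\PP^1,\qquad T_0\times T_0\]
have $\delta=2$ and $\rho=\lfloor4n/3\rfloor$ for $n=4,5,6$. For $n=3+4a+b$, with $a\ge1$ and $0\le b\le3$, the variety $T_0\times V_0^a\times(\PP^1)^b$ has $\delta=2$ and $\rho=4+9a+b>4n/3$. None of these has $\Bl_2\PP^2$ as a factor, because a contraction of a product of Fano varieties is a product of contractions.
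\end{remark}

\end{document}
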